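\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\T}{{\cal T}}
\newcommand{\mT}{m_{\cal T}}
\newcommand{\Vup}{V_{\rm up}}
\newcommand{\Mp}{M_{\rm pl}}
\newcommand{\Vol}{{\rm Vol}}

\begin{document}

\begin{center}
{\LARGE Six Dimensions in Every Warped Throat}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.3cm}

\begin{abstract}
It has been proposed that the dark dimension runs along a
Klebanov-Strassler throat, whose KK scale is tied to the anti D3-brane
uplift by $m\sim\Vup^{1/4}$. We treat arbitrary throats in warped type IIB
flux compactifications, without symmetries or an explicit metric. We derive
upper and lower bounds with a common sharp constant, which establish the
exponent $1/4$ in general. We then prove that the graviton masses obey
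$m_k\le 21\,(k/v)^{1/6}\,\mT$ for all $k$ and all fluxes, where $\mT$ is
the lowest mass in the throat and $v\le1$ is a volume ratio of the unwarped
metric. Warping therefore cannot single out one large dimension. Making $v$
small does not restore the scenario: if the throat carries D3-charge of
order one or more, a one-dimensional tower ends at or below a scale of order
$\mT^{3/5}\Mp^{2/5}$.
\end{abstract}

\section{Introduction}

One aim of the swampland program is to turn consistency conditions of
quantum gravity into statements about our universe. The (A)dS distance
conjecture \cite{LPV} associates a tower with $m\sim|\Lambda|^\alpha$ to a
small cosmological constant. Confronting it with experiment,
Montero-Vafa-Valenzuela \cite{MVV} arrived at $\alpha=1/4$ and a single
extra dimension of micron size. This Dark Dimension Scenario has two
ingredients,
\begin{equation}
 m_{\rm KK}\sim\Lambda^{1/4}\,,\qquad m_k\sim k\,m_{\rm KK}\,.
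 \label{dd}
\end{equation}
The second is meant to hold up to the species scale
$m_{\rm KK}^{1/3}\Mp^{2/3}\sim10^9\,$GeV \cite{Dvali}, that is, for more
than $10^{18}$ levels.

Blumenhagen-Brinkmann-Makridou \cite{BBM} proposed to obtain \eqref{dd}
from a Klebanov-Strassler (KS) throat \cite{KS}. Using the radial modes
studied in \cite{BKS}, they found $m_{\rm KK}^4\sim\Vup/(g_sM^2)$, where
$\Vup$ is the energy of an anti D3-brane at the tip and $M$ is the R-R
flux. They also warned that further towers could be hard to keep heavy.
The scaling was extended to several KS throats in \cite{Seo}. Approximate
and numerical spectra of KS and $AdS_5\times T^{1,1}$ throats
\cite{FT,DKP,Chemtob} show that the angular modes are redshifted along with
the radial ones. These computations use explicit symmetric metrics. They
leave open how general the exponent $1/4$ is, and whether another
singularity or another distribution of flux could make the tower
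one-dimensional.

The general results on spin-2 spectra that we know of do not decide this.
The bounds of \cite{DT,DDMT} involve global data such as the largest warp
gradient or the Cheeger constant. The Weyl law \cite{Weyl} is asymptotic and
does not say at which level it sets in. The ratio bound of \cite{Liu} for
non-negative Bakry-\'Emery curvature permits $m_k\propto k$.

In this note we answer both questions for the backgrounds of \cite{GKP}.
Let $\mT$ be the lowest graviton mass in the throat. In section
\ref{sec:scale} we bound $\mT^4/\Vup$ from both sides in terms of the
D3-charge, with sharp constants. In section \ref{sec:tower} we prove our
main result, that for every $k\ge1$
\begin{equation}
 m_k\le 21\,\Big(\frac kv\Big)^{1/6}\mT\,.
 \label{intro}
\end{equation}
Here $v$ compares unwarped volumes with those of flat space, and
$v\geq16/27$ on the deformed conifold. The warp factor and the fluxes have
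dropped out, so this is a six-dimensional growth law that holds uniformly
in the depth of the throat. We then eliminate $v$ in favor of $\Mp$, which
covers very thin throats as well. Thus the first relation in \eqref{dd},
with $\Lambda$ replaced by $\Vup$, is a general property of throats, while
the second cannot be produced by warping.

\section{The KK scale of a general warped throat}
\label{sec:scale}

We consider a type IIB orientifold with imaginary self-dual flux \cite{GKP}.
The Einstein frame metric and the equation for the warp factor are
\begin{equation}
 ds^2=h^{-1/2}\,dx_{1,3}^2+h^{1/2}\,ds_Y^2\,,\qquad
 -\Delta h=\frac{2\pi}{T_3}\,\rho\,.
 \label{bg}
\end{equation}
Here $Y$ is the covering Calabi-Yau, $T_3$ is the D3-brane tension, with
$\kappa_{10}^2T_3^2=\pi$, and $\rho$ is the density of D3-charge. Fluxes
and D3-branes contribute positively to $\rho$. All integrals, gradients
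and distances refer to the unwarped metric of $Y$. We only use that it is
smooth and complete with non-negative Ricci curvature.

By a \emph{throat} we mean a bounded open set $\T\subset Y$, disjoint from
its orientifold image, in which $\rho\ge0$ and on whose closure $h$ is
smooth and positive. As in \cite{BBM}, the anti D3-brane is a probe at the
tip, so that
\begin{equation}
 \Vup=\frac{2T_3}{h_0}\,,\qquad h_0=\sup_\T h\,.
\end{equation}

The wave functions of KK gravitons obey $-\Delta\psi=m^2h\,\psi$
\cite{CEHS,BE}. Their masses $0=m_0<m_1\le m_2\le\dots$, counted with
multiplicity, follow from the min-max principle for
\begin{equation}
 {\cal R}[\psi]=\frac{\int|\nabla\psi|^2}{\int h\,\psi^2}\,.
 \label{ray}
\end{equation}
In particular, $m_k\le m$ if ${\cal R}\le m^2$ on a $(k+1)$-dimensional
space of trial functions. All our trial functions are supported in $\T$ and
are extended evenly to its image. We therefore need not know how the
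O-planes are resolved. We assume only that the rest of the compactification
contributes non-negatively to the graviton kinetic term, so that
\begin{equation}
 \Mp^2\ge\frac{T_3^2}{\pi}\int_\T h\,.
 \label{planck}
\end{equation}
The redshifted KK scale is defined by
\begin{equation}
 \mT^2=\inf\big\{{\cal R}[\psi]\;:\;\psi\in C_c^\infty(\T)\big\}\,.
\end{equation}

Let us fix some notation. The Dirichlet eigenvalues of $-\Delta$ on an open
set $\Omega$ are $\mu_1(\Omega)\le\mu_2(\Omega)\le\dots$. The volume of
the flat unit ball is $\omega=\pi^3/6$. The first positive zeros of the
Bessel functions $J_1$, $J_2$ and $J_2'$ are
\[
 j_1\simeq3.8317\,,\qquad j_2\simeq5.1356\,,\qquad j_2'\simeq3.0542\,.
\]
Non-negative Ricci curvature has the following standard consequences
\cite{Li}. The distance $d$ from a point satisfies $\Delta d\le5/d$ in the
sense of distributions. The ratios ${\rm Area}\,\partial B(x,r)/(\pi^3r^5)$
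and $\Vol\,B(x,r)/(\omega r^6)$ are non-increasing in $r$ and at most one
(Bishop-Gromov). Finally $\mu_1(B(x,r))\le j_2^2/r^2$ \cite{Cheng}.

The sign of $\rho$ enters through a Hardy inequality of the usual ground
state type. For $u$ vanishing on $\partial\T$, we expand
$\int|\nabla u-a\,u\nabla\log h|^2\ge0$, integrate by parts and use
$\Delta\log h=\Delta h/h-|\nabla\log h|^2$. This gives, for any real $a$,
\begin{equation}
 \int|\nabla u|^2\ \ge\ \frac{2\pi a}{T_3}\int\frac\rho h\,u^2
 +a(1-a)\int|\nabla\log h|^2\,u^2\,.
 \label{hardy}
\end{equation}

We begin with the upper bound on $\mT$. Choose any concentric balls
$B_0=B(p,r_0)$ and $B(p,r_1)\subset\T$ with $r_0<r_1$. Let $h_-$ be the
infimum of $h$ on $B_0$, and define
\begin{equation}
 \ell=r_0\sqrt{h_-}\,,\qquad v_0=\frac{\Vol\,B_0}{\omega r_0^6}\,,\qquad
 N_-=\Big(\frac{h_-}{h_0}\Big)^2\Big(1-\frac{r_0^4}{r_1^4}\Big)\int_{B_0}\rho\,.
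 \label{Nminus}
\end{equation}
For a ball at the tip on which the redshift is roughly constant, $\ell$ is
its size in four-dimensional units and $N_-$ is of the order of its
D3-charge. Consider the profile
\[
 w(r)=\min\Big\{1\,,\ \frac{r^{-4}-r_1^{-4}}{r_0^{-4}-r_1^{-4}}\Big\}\,,
 \qquad r\le r_1\,,
\]
and let $d$ be the distance from $p$. Since $\Delta d\le5/d$, the function
$w(d)$ is subharmonic for $r_0<d<r_1$. As $h$ is superharmonic, the maximum
principle gives $h\ge h_-\,w(d)$ on $B(p,r_1)$.

Let $f$ be the positive decreasing ground state of the flat radial problem
\begin{equation}
 -f''-\frac5r\,f'=\frac{\xi^2}{r_0^2}\,w\,f\,,\qquad f'(0)=f(r_1)=0\,.
 \label{radial}
\end{equation}
On $Y$ it satisfies $-\Delta f(d)\le(\xi/r_0)^2\,wf$. Multiplying by $f(d)$
and integrating yields $\mT\le\xi/\ell$.

The number $\xi$ depends only on $r_1/r_0$. It is at most $j_2$ and
decreases as $r_1$ grows, since both the domain and the weight increase.
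For $r_1\to\infty$ the weight becomes $\min\{1,(r_0/r)^4\}$, and the ground
state is $J_2(\xi r/r_0)/r^2$ inside and $J_2(\xi r_0/r)/r^2$ outside.
Matching derivatives at $r_0$ gives $\xi\to j_2'$.

To relate $\ell$ to $\Vup$, we use \eqref{hardy} with $a=1$ and $u=w(d)$.
By Bishop-Gromov, spheres of radius $r\ge r_0$ have area at most
$\pi^3v_0r^5$. Hence
\[
 \frac{2\pi}{T_3h_0}\int_{B_0}\rho\ \le\ \int|\nabla w|^2\ \le\
 \frac{4\pi^3v_0}{r_0^{-4}-r_1^{-4}}\,,
\]
which is the same as
\begin{equation}
 N_-\le\pi^2\,v_0\,\Vup\,\ell^4\,.
 \label{cap}
\end{equation}
Together with $\mT\le\xi/\ell$ we obtain
\begin{equation}
 \boxed{\ \mT^4\le\pi^2\xi^4\,v_0\,\frac{\Vup}{N_-}\ }\,.
 \label{upper}
\end{equation}

For the lower bound we use Talenti's symmetrization argument \cite{Talenti}.
Let $\T$ be a connected component of $\{h>t_0\}$ for some $t_0>0$. Let
$v_I$ be its isoperimetric ratio, the largest number such that
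$({\rm Area}\,\partial E)^6\ge6^6\,\omega\,v_I\,(\Vol\,E)^5$ for all smooth
domains $E$ with closure in $\T$. If $\T$ lies in a complete non-compact
Ricci-flat space, $v_I$ is at least the asymptotic volume ratio of that
space \cite{Brendle}. Denote by $N(t)$ the D3-charge in $\T\cap\{h>t\}$,
and set
\begin{equation}
 N_{\rm tot}=N(t_0)\,,\qquad N_+=\sup_{t>t_0}\ \frac t{h_0}\,N(t)\,.
\end{equation}
The second quantity is useful for a cascade, where $N(t)$ keeps growing
towards the bulk.

Write the volume of $\T\cap\{h>t\}$ as $v_I\,\omega\,r(t)^6$. Gauss' law
gives $\int_{h=t}|\nabla h|=2\pi N(t)/T_3$. For regular values of $t$, the
isoperimetric inequality, the Cauchy-Schwarz inequality and the coarea
formula then imply
\[
 (\pi^3v_Ir^5)^2\le\int_{h=t}|\nabla h|\int_{h=t}\frac1{|\nabla h|}
 =\frac{2\pi N(t)}{T_3}\;\pi^3v_Ir^5\,\Big(\!-\frac{dr}{dt}\Big)\,.
\]
Thus the increasing function $r(t)^{-4}$ has derivative at least
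$2\pi^2T_3v_I/N(t)$ almost everywhere. The decreasing rearrangement
$h^*(r)$ of $h$, taken with respect to the measure $\pi^3v_Ir^5dr$,
therefore obeys
\[
 2\pi^2T_3\,v_I\int_{t_0}^{h^*(r)}\frac{dt}{N(t)}\le\frac1{r^4}\,.
\]
Inserting $N(t)\le N_{\rm tot}$ or $N(t)\le N_+h_0/t$, and using
$t^2-t_0^2\ge(t-t_0)^2$ in the second case, we find
\begin{equation}
 h^*-t_0\le\min\Big\{h_0\,,\,\frac{N_{\rm tot}}{2\pi^2T_3v_I\,r^4}\Big\}\,,
 \qquad
 h^*-t_0\le\Big(\frac{2N_+}{\pi^2v_I\Vup}\Big)^{1/2}\frac1{r^2}\,.
 \label{hstar}
\end{equation}

Under rearrangement of $\psi$ and $h$, the integral $\int(h-t_0)\psi^2$ does
not decrease (Hardy-Littlewood) and $\int|\nabla\psi|^2$ does not increase
(P\'olya-Szeg\H{o}, which needs only the isoperimetric inequality). It
remains to solve the flat radial problem for the two weights in
\eqref{hstar}. The first is the limit of \eqref{radial} solved above. For
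the second we use the six-dimensional Hardy inequality
\begin{equation}
 4\int f^2\,r^3dr\le\int f'^2\,r^5dr\,.
 \label{flathardy}
\end{equation}
Adding $t_0\int\psi^2\le t_0\,\mu_1(\T)^{-1}\int|\nabla\psi|^2$, we arrive at
\begin{equation}
 \boxed{\ \frac1{\mT^2}\le\frac{t_0}{\mu_1(\T)}+
 \frac1{\pi\sqrt{v_I\Vup}}\,
 \min\Big\{\frac{\sqrt{N_{\rm tot}}}{(j_2')^2}\,,\ \sqrt{\frac{N_+}8}\,\Big\}\ }\,.
 \label{lower}
\end{equation}

The first term is the inverse square of the KK scale that $\T$ would have
with the constant warp factor $t_0$ of its mouth. For a long throat, where
this term is negligible and $r_1\gg r_0$, the two bounds become
\begin{equation}
 \pi^2(j_2')^4\,v_I\,\frac{\Vup}{N_{\rm tot}}\ \le\ \mT^4\ \le\
 \pi^2(j_2')^4\,v_0\,\frac{\Vup}{N_-}\,,\qquad \pi^2(j_2')^4\simeq859\,.
 \label{twosided}
\end{equation}
The constant cannot be improved on either side. Indeed, take the spherical
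shell of $N$ D3-branes in flat space \cite{GR}, viewed as a limit of smooth
sources. It has $h=h_0\min\{1,(r_0/r)^4\}$, so that $v_0=v_I=1$ and
$N_-=N_{\rm tot}=N$, and both sides of \eqref{twosided} coincide.

We conclude that $\mT\sim\Vup^{1/4}$ in every family of long throats whose
charges and volume ratios stay bounded away from zero and infinity.

\subsubsection*{Example: the KS throat}

The deformed conifold has asymptotic volume ratio $16/27$, so that $v_0$
and $v_I$ lie between $16/27$ and $1$. In terms of the radial coordinate
$\tau$ of \cite{KS}, both $h/h_0$ and $N/(g_sM^2)$ are fixed functions. They
behave like $\tau e^{-4\tau/3}$ and $\tau$ at large $\tau$. Their product is
bounded, so $N_+$ is at most a constant times $g_sM^2$. Taking $r_0$ of the
size of the $S^3$ at the tip, $N_-$ is also of order $g_sM^2$. Hence
\eqref{upper} and \eqref{lower} confine $g_sM^2\,\mT^4/\Vup$ between two
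positive constants for all sufficiently long throats. This is the scaling of
\cite{BBM}, and it proves the insensitivity to the throat length that was
seen numerically in \cite{BKS}.

\section{Intermediate mass scales}
\label{sec:tower}

We now turn to the whole tower, with $\T$ again an arbitrary throat. Its
unwarped size and its volume ratio are
\begin{equation}
 R_\T=\frac{j_2}{\sqrt{\mu_1(\T)}}\,,\qquad
 v=\inf_{x\in\T}\frac{\Vol\,B(x,R_\T)}{\omega R_\T^6}\le1\,.
 \label{vdef}
\end{equation}
For the region $r<R$ of a cone, $R_\T=R$. The difficulty is that $h$ varies
over many orders of magnitude, so that replacing it by its extreme values
is useless. We proceed in two steps. First we find one level set of $h$
which captures $\mT$. Then we count unwarped modes inside this set.

For the first step, let $\Omega_t=\T\cap\{h>t\}$ and
$\sigma=\inf_{t>0}\mu_1(\Omega_t)/t$, where empty sets are omitted. Define
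\[
 \chi(u)=J_1\big(j_1e^{-u/2}\big)\quad\text{for }u\ge0\,,\qquad
 \chi(u)=0\quad\text{for }u<0\,.
\]
This function is continuous and decays at infinity. Bessel's equation reads
$-4\chi''+\chi=j_1^2e^{-u}\chi$ for $u>0$, so that
\begin{equation}
 \int\big(\chi^2+4\chi'^2\big)\,du=j_1^2\int e^{-u}\chi^2\,du\,.
 \label{chi}
\end{equation}
For $\psi\in C_c^\infty(\T)$, the function $\psi_t=\chi(\log(h/t))\,\psi$
vanishes outside $\Omega_t$. Therefore
$\sigma t\int\psi_t^2\le\int|\nabla\psi_t|^2$ for every $t>0$. We integrate
this with the measure $dt/t$ and substitute $t=he^{-u}$ at each point. The
cross term is proportional to $\int\chi\chi'du=0$, and we are left with
\[
 \sigma\int e^{-u}\chi^2du\int h\,\psi^2\ \le\
 \int\chi^2du\int|\nabla\psi|^2+\int\chi'^2du\int|\nabla\log h|^2\psi^2\,.
\]
By \eqref{hardy} with $a=1/2$, the last spatial integral is at most
$4\int|\nabla\psi|^2$. Using \eqref{chi} and minimizing over $\psi$ gives
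\begin{equation}
 \inf_{t>0}\frac{\mu_1(\Omega_t)}{t}\le j_1^2\,\mT^2\,.
 \label{step1}
\end{equation}

For the second step, let $\Omega\subset\T$ be any non-empty open set. Put
$\mu=\mu_1(\Omega)\ge\mu_1(\T)$ and let $\varphi$ be a corresponding
eigenfunction with $\int\varphi^2=1$. We need a curved space analogue of the
Cheng-Yang bound on $\mu_{k+1}/\mu_1$ for Euclidean domains \cite{CY}. We
derive it by averaging over trial functions, in the spirit of
\cite{Kroger}. The heat kernel $p_s(x,y)$ of $Y$ satisfies
\cite{CheegerYau,LY}
\begin{align}
 p_s(x,x)&\ge(4\pi s)^{-3}\,,\label{hk1}\\
 |\nabla_xp_s|^2&\le p_s\,\partial_sp_s+\frac3s\,p_s^2\,,\label{hk2}\\
 p_s(x,x)\,e^{-d(x,y)^2/4s}&\le8\,p_{2s}(x,y)\,.\label{hk3}
\end{align}
Moreover, it has unit integral, it dominates the Dirichlet heat kernel of
$\Omega$, and $p_s(x,x)$ is non-increasing in $s$.

Let us first bound $\varphi$. Domination gives
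$e^{-\mu s}\varphi(x)^2\le p_s(x,x)$, and integrating \eqref{hk3} over $y$
gives $p_s(x,x)\le8/\int e^{-d^2/4s}$. By Bishop-Gromov, every ball of
radius $r\le R_\T$ around $x\in\T$ has volume at least $v\,\omega r^6$.
Writing the Gaussian as a superposition of balls, we can compare with its
flat integral over $r<R_\T$,
\[
 \int_Ye^{-d^2/4s}\ \ge\ v\,(4\pi s)^3\Big[1-e^{-z}\big(1+z+\tfrac12z^2\big)\Big]\,,
 \qquad z=\frac{R_\T^2}{4s}\,.
\]
For $s=2/\mu$ one has $z\ge j_2^2/8>3.296$, and the bracket exceeds $0.639$.
Since $e^2/0.639<11.6$, we obtain
\begin{equation}
 \sup\varphi^2\le\frac{11.6}{v}\,\Big(\frac\mu{4\pi}\Big)^3\,.
 \label{sup}
\end{equation}

Now let $s>0$ be arbitrary. For each $y\in Y$ the function
$f_y(x)=\varphi(x)\,p_{s/2}(x,y)$ obeys Dirichlet conditions on $\Omega$.
With $e_i$ the orthonormal Dirichlet eigenfunctions of $\Omega$, define the
weights
\[
 W_i=\int_Ydy\,\Big(\int e_i\,f_y\Big)^2
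 =\big\|e^{s\Delta/2}(\varphi\,e_i)\big\|_{L^2(Y)}^2\le\sup\varphi^2\,.
\]
Completeness and \eqref{hk1} give for their sum
\[
 W=\sum_iW_i=\int\varphi(x)^2\,p_s(x,x)\,dx\ge(4\pi s)^{-3}\,.
\]
The eigenvalue equation for $\varphi$ implies
$\int|\nabla(\varphi u)|^2-\mu\int\varphi^2u^2=\int\varphi^2|\nabla u|^2$
for smooth $u$. Therefore
\begin{equation}
 \sum_i\big(\mu_i(\Omega)-\mu\big)\,W_i
 =\int dx\,\varphi(x)^2\int_Ydy\,|\nabla_xp_{s/2}(x,y)|^2\le\frac6s\,W\,.
 \label{mean}
\end{equation}
In the last step we used \eqref{hk2} at time $s/2$. After integration over
$y$, its first term becomes $\partial_sp_s(x,x)\le0$ and its second term
becomes $(6/s)\,p_s(x,x)$.

All terms on the left of \eqref{mean} are non-negative. The eigenvalues
above $\mu+8/s$ can thus carry at most the weight $3W/4$. The number of
eigenvalues not exceeding $\mu+8/s$ is then at least
\[
 \frac{W}{4\sup\varphi^2}\ge\frac{v}{46.4\,(s\mu)^3}\,.
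\]
For $8/s=29\,\mu\,(k/v)^{1/3}$ this is larger than $k$, because
$(29/8)^3>47$. As $k/v\ge1$, it follows that
\begin{equation}
 \mu_{k+1}(\Omega)\le30\,\Big(\frac kv\Big)^{1/3}\mu_1(\Omega)\,.
 \label{step2}
\end{equation}

The two steps combine directly. On $\Omega_t$ we have $h>t$, so its first
$k+1$ eigenfunctions show that $m_k^2\le\mu_{k+1}(\Omega_t)/t$. We apply
\eqref{step2}, take the infimum over $t$ and use \eqref{step1}. Since
$30j_1^2<441$, we find that in every throat and for all $k\ge1$
\begin{equation}
 \boxed{\ m_k\le21\,\Big(\frac kv\Big)^{1/6}\mT\ }\,.
 \label{main}
\end{equation}
By the Weyl law, the exponent $1/6$ cannot be lowered.

Suppose that the spectrum is one-dimensional up to level $n$, in the weak
sense that $m_n\ge n\,\mT$.\footnote{If one only demands $m_n\ge n\,\mT/c$,
for instance to allow for a degeneracy, the bounds \eqref{nbound} and
\eqref{nplanck} are multiplied by $c^{6/5}$.} Then \eqref{main} implies
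\begin{equation}
 n\le21^{6/5}\,v^{-1/5}<39\,v^{-1/5}\,.
 \label{nbound}
\end{equation}
If the balls in \eqref{vdef} lie where $Y$ is close to a deformed or
resolved conifold, then $v\ge1/2$ and $n\le44$. This holds for any fluxes,
any depth of the throat and any tuning of $\Lambda$.

One can also bound the tower by the uplift alone. Return to the ball $B_0$
of \eqref{Nminus}, and choose a maximal set of points in $B(p,r_0-b)$ with
mutual distances at least $2b$. The balls of radius $2b$ around them cover
$B(p,r_0-b)$. By Bishop-Gromov there are at least $v_0\,((r_0-b)/2b)^6$ such
points, which is more than $k$ if $r_0/b>1+2(k/v_0)^{1/6}$. The balls of
radius $b$ around them are disjoint and lie in $B_0$. Each supports a
function with ${\cal R}\le j_2^2/(b^2h_-)$. Hence
$m_k\le3j_2\,(k/v_0)^{1/6}/\ell$, and \eqref{cap} turns this into
\begin{equation}
 m_k\le3\sqrt\pi\,j_2\;v_0^{1/12}\,k^{1/6}\Big(\frac{\Vup}{N_-}\Big)^{1/4}
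 \le28\,k^{1/6}\Big(\frac{\Vup}{N_-}\Big)^{1/4}\,.
 \label{uptower}
\end{equation}
The volume ratio now appears with a positive power, so a thin throat only
makes the tower denser. The same two inequalities show that $m_n\ge n/\ell$
requires
\begin{equation}
 \Vup\ge\frac{N_-\,n^5}{\pi^2(3j_2)^6\,\ell^4}\,.
 \label{tuning}
\end{equation}
If the uplift is balanced such that $\Vup\sim\Lambda\sim\ell^{-4}$, as in
\cite{BBM}, a long one-dimensional tower is therefore impossible in any
throat with $N_-\gtrsim1$.

One might still give up this balance, tune $\Lambda\ll\Vup$ and look for a
throat with tiny $v$. To control this case we use \eqref{planck}, as was
done for the inflaton field range in \cite{BM}. Let $\T=B(p,R)$ be a ball,
and let $\varphi$ now be its first Dirichlet eigenfunction, normalized to
$\sup\varphi=1$. Define
\[
 N_\T=\int\rho\,\varphi^2\,,\qquad H=\int h\,\varphi^2\,,\qquad\mu=\mu_1(\T)\,.
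\]
Thus $N_\T$ is the D3-charge of the throat, weighted by a profile that
vanishes at its mouth. Integrating by parts,
\[
 \frac{2\pi}{T_3}\,N_\T=\int\nabla h\cdot\nabla\varphi^2
 =2\mu H-2\int h\,|\nabla\varphi|^2\le2\mu H\,.
\]
We also have $\mT^2\le{\cal R}[\varphi]\le\mu\,\Vol\,\T/H$ and
$\Mp^2\ge T_3^2H/\pi$. Together these give
$N_\T^2\,\mT^2/\Mp^2\le\mu^3\,\Vol\,\T/\pi$.

Cheng's bound implies $R\le R_\T$, so $\T\subset B(x,2R_\T)$ for all
$x\in\T$. Then Bishop-Gromov gives $\Vol\,\T\le64\,v\,\omega R_\T^6$, and
we find
\begin{equation}
 \frac{N_\T^2\,\mT^2}{\Mp^2}\le\frac{32\pi^2}3\,j_2^6\;v\le2\cdot10^6\,v\,.
 \label{vbound}
\end{equation}
Inserting this into \eqref{main} removes the last reference to the
geometry,
\begin{equation}
 \boxed{\ m_k\le240\,\Big(\frac{k\,\mT^4\,\Mp^2}{N_\T^2}\Big)^{1/6}\ }\,.
 \label{free}
\end{equation}
In particular, $m_n\ge n\,\mT$ requires
\begin{equation}
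 n\le720\,\Big(\frac{\Mp}{N_\T\,\mT}\Big)^{2/5}\,.
 \label{nplanck}
\end{equation}

For $\mT=0.2\,{\rm eV}\simeq(1\,\mu{\rm m})^{-1}$ and $N_\T\ge1$ this means
$n\,\mT\lesssim25\,$TeV, more than four orders of magnitude below the
$10^9\,$GeV of the scenario. If one adds the species bound
$k\lesssim\Mp^2/\Lambda_{\rm sp}^2$ as a further input, \eqref{free} gives
\begin{equation}
 \Lambda_{\rm sp}\lesssim61\,N_\T^{-1/4}\,(\mT\Mp)^{1/2}\,.
\end{equation}
Parametrically, this is the cutoff of two large dimensions rather than
one.\footnote{We do not claim that Calabi-Yau throats can come close to
\eqref{nplanck}. Take an exact cone with $h=h(r)$, and multiply the lowest
radial mode by a harmonic on the link with eigenvalue $\nu$. By
\eqref{flathardy}, this sector has a throat mode with
$m^2\le(1+\nu/4)\,\mT^2$. The first non-zero $\nu$ was bounded for classes
of Sasaki-Einstein links in \cite{CJVXY}, and \cite{HK} obtains $\nu<4491$
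for all smooth ones. This puts an angular mode below $34\,\mT$ whatever the
value of $v$.}

\subsubsection*{Example: a long torus}

The powers in \eqref{main}, \eqref{tuning} and \eqref{nplanck} are attained
in a simple warped model of the type considered in \cite{CPV}. Take
$T^6/\mathbb Z_2$ with five circles of length $a$ and one of length
$4R\gg a$. The O3-planes lie at $y=\pm R$, and we smear them over the small
circles. Spreading the positive D3-charge uniformly, \eqref{bg} is solved by
\[
 h=h_0\Big(1-\frac{y^2}{2R^2}\Big)\,,\qquad|y|\le R\,.
\]
As $h_0/2\le h\le h_0$, each mass lies within a factor $\sqrt2$ of its
value for $h=h_0$. So $m_k\sim k/(R\sqrt{h_0})$ up to the level
$n\sim R/a$. For a ball of radius of order $R$ around a point at $y=0$ one
has
\[
 \mT\sim\frac1{R\sqrt{h_0}}\,,\qquad v\sim\frac{a^5}{R^5}\,,\qquad
 N_\T\sim N_-\sim\frac{T_3h_0a^5}R\,,\qquad\Mp^2\sim T_3^2h_0a^5R\,.
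\]
It follows that
\begin{equation}
 n^5\sim\frac1v\sim\frac{\Vup}{N_\T\,\mT^4}\sim\frac{\Mp^2}{N_\T^2\,\mT^2}\,,
\end{equation}
so that all three bounds are saturated up to numerical factors. Here the
tower is one-dimensional because the unwarped space is thin, while the
redshift is of order one. Accordingly $\mT\sim(N_\T\Vup)^{1/2}/\Mp$, and
the exponent has changed from $1/4$ to $1/2$.

\section{Conclusions}

In this note we studied the spin-2 tower of an arbitrary throat, using only
the Ricci curvature of the unwarped metric and the sign of the D3-charge.
The relation $m\sim\Vup^{1/4}$ of \cite{BBM} holds in general, in the form
of the sharp bounds \eqref{upper} and \eqref{lower}. On the other hand, the
tower is never sparser than the six-dimensional law \eqref{main}. A long
one-dimensional range thus has to come from a thin unwarped geometry. In
the presence of D3-charge it is then limited by \eqref{tuning} and
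\eqref{nplanck}.

These are statements about the two-derivative spectrum on the background
\eqref{bg}, with the four-dimensional curvature and the backreaction of the
anti D3-brane neglected. Corrections that change the two integrals in
\eqref{ray} by bounded factors change each mass by a bounded factor. Levels
above the redshifted string scale should not be trusted, but if that scale
comes first, the five-dimensional description ends even earlier. We have not
computed couplings to the Standard Model, so we do not claim that light
throats are excluded by observation.

Constructions based on a long unwarped interval, such as the Tyurin
degenerations of \cite{BCMV}, are not ruled out. For them \eqref{nplanck}
is a necessary condition. Reaching $10^9\,$GeV requires $N_\T\ll1$ for every
ball that is free of negative sources and spans a sizable part of the dark
dimension. It would be interesting to see whether the fluxes that stabilize
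such a geometry can satisfy this.

\end{document}
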